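# An integral Peter–Weyl theorem for parahoric groups of every affine type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Khoroshkin, Makedonskyi and Orr proved a Peter–Weyl theorem for untwisted Iwahori groups in characteristic zero. We prove it over $\mathbb Z$ and over every field, for all parahoric groups of all affine types, and for a family of orders indexed by alcoves. We determine when the underlying stratification survives for groups that are not simply connected. We also prove the positive-level analogue, with Demazure modules as standard objects, in all affine types and characteristics. The proofs use wall crossing and rank-one induction in place of Macdonald polynomials.

## 1. Introduction

### 1.1 Previous results

Van der Kallen [vdK] proved a Peter–Weyl theorem for Borel subgroups of reductive groups. In the affine case, the following is known in characteristic zero.

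- BGG reciprocity holds for current algebras [BBCKL, CI], and there is a Peter–Weyl theorem for $G[[t]]$ [FKM1].
- The paper [FKMO] proves that the graded representations of the Iwahori group form a stratified category and deduces a Peter–Weyl theorem. This was extended in [FKM2] to the parahorics contained in $G[[t]]$. Both papers treat untwisted simply connected groups, with the Cherednik order or its dual.
- Ext-orthogonality in twisted types appears in [CK, Chi]. Kato [Kat] proved BGG reciprocity at every positive level, and that level $\ell$ Demazure modules have level $\ell+1$ Demazure flags. His method does not cover $B_n^{(1)},C_n^{(1)},F_4^{(1)},G_2^{(1)},A_{2n}^{(2)}$.

In positive characteristic, untwisted local Weyl modules have level one Demazure flags and the expected characters, assuming $p\ge5$ in type $G_2$ [BMM]. I know of no Peter–Weyl theorem for these groups in positive characteristic. Finally, the twist of a Demazure module by a dominant character is known to have a Demazure flag in finite type [Mat] and in simply laced Kac–Moody type [Jos].

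### 1.2 Notation

Let $\mathfrak g$ be an affine Kac–Moody algebra with twisting number $r\in\{1,2,3\}$. We follow [Kac, Ch. 6]. The simple roots are $\alpha_i$ for $i\in I=\{0,\dots,n\}$, the fundamental weights are $\Lambda_i$, $\rho=\sum\Lambda_i$, and $\delta$ is the null root. Put $|y|^2=(y,y)$ for the invariant form. Write $\mu\le\nu$ if $\nu-\mu\in\sum\mathbb Z_{\ge0}\alpha_i$.

Let $\Phi$ be the finite root system with basis $\alpha_1,\dots,\alpha_n$, let $E=\mathbb R\Phi$, and let $X\subset E$ be its weight lattice. The components of $y\in\mathfrak h^*=E\oplus\mathbb R\delta\oplus\mathbb R\Lambda_0$ give its *finite part* $\bar y$, its *degree* and its *level*. Put
$$\hat X=X\oplus\mathbb Z\delta/a_0,\qquad \tilde X=\hat X\oplus\mathbb Z\Lambda_0,$$
where $a_0=2$ in type $A_{2n}^{(2)}$ and $a_0=1$ otherwise. For $\gamma\in\Phi$, put $r_\gamma=r$ if $\gamma$ is long and the type is not $A_{2n}^{(2)}$, and $r_\gamma=1$ otherwise.

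Let $\mathcal U_{\mathbb Z}$ be the ring generated by the divided powers $e_i^{(m)}$. Its graded dual is the coordinate ring of a pro-unipotent group scheme $U$. The Iwahori group is $B=T\ltimes U$, where $T$ has character lattice $X$. For $J\subsetneq I$ we have the parahoric group $P_J\supset B$; see [Rou, §§2–3]. Replacing $X$ by $\hat X$ or $\tilde X$ gives groups $\hat P_J=P_J\rtimes\mathbb G_m$ and $\tilde P_J$. A *graded* $P_J$-module is a rational $\hat P_J$-module. Duals are graded duals.

A *wall* is a hyperplane $\langle x,\beta^\vee\rangle=c$ in $E$, with $\beta$ a real root and $c\in\mathbb Z$. The reflections in the walls generate an affine Coxeter group preserving $X$. Fix an alcove $C$. Let $\preceq$ be the partial order on $X$ generated by
$$\tau\mu\prec\mu\quad\text{whenever the wall of the reflection }\tau\text{ strictly separates }\mu\text{ from }C .$$
Such a step decreases the distance to every point of $C$. An *ideal* is a downward closed subset of $X$.

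Call $C$ *adapted to $J$* if $0<\langle x,\alpha_j^\vee\rangle<1$ for $x\in C$ and $j\in J$. Adapted alcoves exist, and every alcove is adapted to $\emptyset$. Put $X_J=\{\lambda\in X:\langle\lambda,\alpha_j^\vee\rangle\le0\text{ for }j\in J\}$.

For $\lambda\in X$ and $x\in C$, let $\gamma_1,\dots,\gamma_n$ be the basis of $\Phi$ for which $x-\lambda$ is dominant. Define a multiset and a polynomial by
$$\mathbf d(\lambda)=\{\,m\,r_{\gamma_i}:\ 1\le i\le n,\ m\in\mathbb Z,\ 0<m<\langle x-\lambda,\gamma_i^\vee\rangle\,\},\qquad h_\lambda=\prod_{d\in\mathbf d(\lambda)}(1-q^d).$$

### 1.3 Results

Let $R$ be $\mathbb Z$ or a field, let $P=P_J$, and let $\Gamma$ be a finite ideal. Let $F_\Gamma\subset R[P]$ be the largest submodule for right translation whose $T$-weights lie in $\Gamma$. The $F_\Gamma$ are graded subcoalgebras and exhaust $R[P]$. The algebra $S_\Gamma=F_\Gamma^*$ contains the weight idempotents $1_\mu$. For $\lambda$ maximal in $\Gamma$, put
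$$\Delta_\lambda=S_\Gamma1_\lambda,\qquad \Delta'_\lambda=1_\lambda S_\Gamma,\qquad A_\lambda=1_\lambda S_\Gamma 1_\lambda,\qquad \nabla_\lambda=(\Delta'_\lambda)^* .$$

**Theorem A.** *Let the affine type and $J\subsetneq I$ be arbitrary, and let $C$ be adapted to $J$. Let $\lambda$ be maximal in a finite ideal $\Gamma$.*

1. *If $\lambda\notin X_J$, then $F_\Gamma=F_{\Gamma\setminus\lambda}$. If $\lambda\in X_J$, then $\Delta_\lambda,\Delta'_\lambda,A_\lambda$ do not depend on $\Gamma$, and $F_\Gamma/F_{\Gamma\setminus\lambda}\cong(\Delta_\lambda\otimes_{A_\lambda}\Delta'_\lambda)^*$ as graded bimodules. Thus*
$$\operatorname{gr}R[P]\cong\bigoplus_{\lambda\in X_J}(\Delta_\lambda\otimes_{A_\lambda}\Delta'_\lambda)^* .$$
2. *For $\lambda\in X_J$, the ring $A_\lambda$ is a polynomial ring over $R$ with generators of degrees $\mathbf d(\lambda)$. Both $\Delta_\lambda$ and $\Delta'_\lambda$ are free of finite rank over it.*
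3. *All these objects commute with base change from $\mathbb Z$ to any field.*
4. *Over a field, the category of graded $P$-modules is stratified. That is, for modules $M,M'$ with weights in $\Gamma$ and $\dim M<\infty$, the groups $\operatorname{Ext}^*(M,M')$ are the same in the subcategory of such modules as in the whole category.*

   *Put $\bar\Delta_\lambda=\Delta_\lambda\otimes_{A_\lambda}R$. For $\lambda,\mu\in X_J$, the only nonzero graded Ext from $\bar\Delta_\lambda$ to $\nabla_\mu$ is a one-dimensional Hom for $\lambda=\mu$. The injective hull of a simple module $L$ has a $\nabla$-filtration with multiplicities $[\bar\Delta_\lambda:L]$.*

For $r=1$ and the fundamental alcove, a step $\tau\mu\prec\mu$ has one of two forms. Either it moves $\mu$ strictly inside a root string $[\mu,s_\gamma\mu]$, or it replaces $\mu$ by $s_\gamma\mu>\mu$. Hence every ideal of the Cherednik order is an ideal of $\preceq$. The opposite alcove gives the dual Cherednik order. So Theorem A contains the Peter–Weyl theorems of [FKMO, FKM2], whose layers are written there in terms of the dual modules.

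A remark in [FKMO] expects analogues for groups that are not simply connected. The exact answer is as follows.

**Theorem B.** *Let $G$ be a split almost simple group over a field of characteristic $p\ge0$. If $p\nmid|\pi_1(G)|$, parts 1, 2 and 4 of Theorem A hold for the parahorics of the loop group of $G$, with $X$ replaced by the character lattice of $G$. If $p$ divides $|\pi_1(G)|$, part 4 fails for the Iwahori group, the fundamental alcove and $\Gamma=\{0\}$.*

A weight $y\in\tilde X$ of positive level is an extremal weight of an integrable highest weight module. Let $v_y$ be an extremal vector and let $V(y)=(\mathcal U_{\mathbb Z}v_y)\otimes k$ be the Demazure module over a field $k$. Write $z\lhd y$ if $|z|^2<|y|^2$, or if $|z|^2=|y|^2$ and $z>y$.

**Theorem C.** *The following hold in every affine type, over every field, and for every $\ell\ge1$.*

1. *For dominant $\Lambda'\in\tilde X$, the module $V(y)\otimes k_{\Lambda'}$ has a filtration by Demazure modules.*
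2. *For the fundamental alcove, $\bar\Delta_\lambda\otimes k_{\ell\Lambda_0}$ has a filtration by Demazure modules.*
3. *Let $Z=\{y:y_1\le y\le y_2\}$ be an interval of weights of level $\ell$. The finite-dimensional $\tilde B$-modules with weights in $Z$ form a highest weight category for any total order refining $\lhd$. Its standard objects are the largest quotients $V(y)_Z$ of $V(y)$ with weights in $Z$. Hence its coalgebra of matrix coefficients has a filtration with layers $V(y)_Z^*\otimes\nabla_Z(y)$, where $\nabla_Z(y)$ is costandard.*

The coalgebras in part 3 span the level $\ell$ part of $k[\tilde B]$, so this is a Peter–Weyl theorem at level $\ell$.

**Method and credit.** We order weights by distance to a point $x$, in the spirit of [vdK], and then move $x$. Adjointness of Demazure functors was used for Ext computations in [FKaM, CK]. Our wall-crossing sequences parallel the decomposition procedure of [FM] and the quantum alcove model of [LL]. The character count in §5 follows the strategy of [BBCKL, CI, FKMO].

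## 2. Standard facts

Fix a field $k$ and put $\mathcal U=\mathcal U_{\mathbb Z}\otimes k$. We use the following properties of the groups.

- **(G1)** $k[U]=\mathcal U^*$ and $\operatorname{ch}\mathcal U=\prod_{\beta>0}(1-e^\beta)^{-\operatorname{mult}\beta}$.
- **(G2)** $\operatorname{Ext}^1(k_\mu,k_{\mu+j\delta})=0$ for all $j$.
- **(G3)** For regular $y\in E$ we have $\mathcal U=\mathcal U_>\mathcal U_{\rm im}\mathcal U_<$. The three subalgebras are attached to the positive roots $\beta$ with $(y,\beta)$ positive, zero and negative, and $\mathcal U_{\rm im}$ is commutative.
- **(G4)** $P_J=L_J\ltimes U_J$ and $B=B_J\ltimes U_J$. Here $L_J$ is split reductive with simple roots $\bar\alpha_j$ $(j\in J)$, and $B_J$ is its positive Borel subgroup.

Property (G2) holds because the $e_i^{(m)}$ generate $\mathcal U$. The others come from the integral PBW theorem, valid for any ordering of the roots, and from the Levi decomposition [Rou, §§2–3].

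One may equally use the parahorics of the (twisted) loop group of a simply connected group. These are defined over any field containing a primitive $r$-th root of unity, and over $\mathbb Z$ if $r=1$. No comparison of the two models is needed, since (G1), (G3), (G4) are then the root, Iwahori and Levi decompositions. For (G2), the imaginary root spaces are spanned by brackets, so a homomorphism $U\to\mathbb G_a$ of weight $j\delta$ has zero differential. Over $\bar k$ it is therefore zero or the $p$-th power of one of smaller degree, and it vanishes by induction.

Ext groups of finite-dimensional $\tilde B$-modules are computed by the bar complex of $\mathcal U$. So $\operatorname{Ext}^*(k_\mu,k_\nu)$ is finite-dimensional and vanishes unless $\mu\le\nu$. The Euler form $\chi=\sum(-1)^p\dim\operatorname{Ext}^p$ satisfies
$$\sum_\nu\chi(k_\mu,k_\nu)e^{\nu-\mu}=1/\operatorname{ch}\mathcal U. \tag{2.1}$$
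By the denominator identity, the right side is $\sum_w(-1)^{\ell(w)}e^{\rho-w\rho}$. Since $|w\rho|^2=|\rho|^2$, we have $\rho-w\rho\in\mathbb R\delta$ only for $w=1$. Hence
$$\sum_jq^j\chi(k_\mu,k_{\mu+j\delta})=1. \tag{2.2}$$

Let $\mathsf R$ be derived induction from $\tilde B$ to $\tilde P_J$. By (G4) it is computed by induction from $B_J$ to $L_J$. We use the following facts from [Jan, I.4, II.4.5, II.5.2, II.6.13].

- **(R1)** $\mathsf R$ is right adjoint to restriction, and $\mathsf R\circ\mathrm{res}=\mathrm{id}$. The left adjoint of restriction is $\mathsf LM=(\mathsf RM^*)^*$.
- **(R2)** (Kempf vanishing.) If $\langle\mu,\alpha_j^\vee\rangle\le0$ for $j\in J$, then $\mathsf Rk_\mu$ is a module. It has the Weyl character of lowest weight $\mu$, and it maps onto $k_\mu$.
- **(R3)** Let $J=\{i\}$ and $m=\langle\mu,\alpha_i^\vee\rangle$. If $m\le0$, then $\mathsf Rk_\mu$ has weights $\mu,\mu+\alpha_i,\dots,s_i\mu$ and contains $k_{s_i\mu}$. If $m>0$, the weights of its cohomology lie strictly between $\mu$ and $s_i\mu$.
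- **(R4)** (Strong linkage.) Put $s_j\cdot\mu=\mu-(\langle\mu,\alpha_j^\vee\rangle-1)\alpha_j$. Let $\mu'\in W_J\cdot\mu$ satisfy $\langle\mu',\alpha_j^\vee\rangle\le1$ for all $j\in J$. Then the lowest weight of each composition factor of the cohomology of $\mathsf Rk_\mu$ lies in $\mu'+\sum_{j\in J}\mathbb Z_{\ge0}\alpha_j$.

## 3. Extensions between weights on a sphere

Let $\mathcal D$ be the bounded derived category of finite-dimensional $\tilde B$-modules. For $\Omega\subset\tilde X$, let $\mathcal D_\Omega$ consist of the complexes whose cohomology has weights in $\Omega$. For $x\in\mathfrak h^*$ and $\mu\in\tilde X$, put
$$\Omega=\Omega(x,\mu)=\{\kappa\in\mu+\hat X:\ |\kappa-x|^2<|\mu-x|^2\}.$$
Define $\Sigma=\Sigma(x,\mu)$ in the same way with equality. For $\kappa,\kappa'\in\Sigma$, put
$$H^p(\kappa,\kappa')=H_x^p(\kappa,\kappa')=\operatorname{Hom}_{\mathcal D/\mathcal D_\Omega}(k_\kappa,k_{\kappa'}[p]).$$
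These groups are unchanged if $x,\kappa,\kappa'$ are all translated by one element of $\tilde X$. Moreover,
$$H^*(\kappa,\kappa')=0\quad\text{unless }\kappa\le\kappa'. \tag{3.1}$$
Indeed, taking the sum of the weight spaces of weights $\ge\kappa$ is an exact subfunctor of the identity, and it descends to the quotient category. It fixes $k_\kappa$ and kills $k_{\kappa'}$ if $\kappa'\not\ge\kappa$. Naturality gives (3.1).

**Lemma 3.1.** *Let $\alpha=\alpha_i$, $s=s_i$ and $\mu,\nu\in\Sigma$. Put $a=\langle\mu-x,\alpha^\vee\rangle$ and $b=\langle\nu-x,\alpha^\vee\rangle$.*

*(a) If $a\notin\mathbb Z$ and $a<0<b$, then $H^*(\mu,\nu)=0$.*

*(b) Let $a\notin\mathbb Z$. On the set of $\kappa\in\Sigma$ for which $\langle\kappa-x,\alpha^\vee\rangle$ has the sign of $a$, there are isomorphisms $H_x^*(\kappa,\kappa')\cong H^*_{sx}(s\kappa,s\kappa')$ compatible with composition.*

*(c) Let $a\in\mathbb Z_{<0}$ and $\nu=\mu-a\alpha$. There is $\xi\in H^1(\mu,\nu)$ such that composition with $\xi$ is an isomorphism $H^p(\nu,\kappa)\to H^{p+1}(\mu,\kappa)$ for all $p$ and all $\kappa\in\Sigma$ with $\langle\kappa-x,\alpha^\vee\rangle>0$.*

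*Proof.* Translating by multiples of $\Lambda_i$, we may change $c=\langle x,\alpha^\vee\rangle$ by any integer. Define $\mathcal E$ and $\mathcal E_\Omega$ like $\mathcal D$ and $\mathcal D_\Omega$, for the group $\tilde P_{\{i\}}$.

Along an $\alpha$-string, $|\kappa-x|^2$ is a strictly increasing function of $|\langle\kappa,\alpha^\vee\rangle-c|$. Suppose $0\le c<1$. Then (R3) gives $\mathsf Rk_\kappa\in\mathcal E_\Omega$ for $\kappa\in\Omega$, and also for $\kappa\in\Sigma$ with $\langle\kappa,\alpha^\vee\rangle>0$.

So the adjunction (R1) descends to the quotients. It follows that restriction $\mathcal E/\mathcal E_\Omega\to\mathcal D/\mathcal D_\Omega$ is fully faithful, and that
$$\operatorname{Hom}_{\mathcal D/\mathcal D_\Omega}(Y,k_\kappa[p])=0\qquad(Y\in\mathcal E,\ \kappa\in\Sigma,\ \langle\kappa,\alpha^\vee\rangle>0). \tag{3.2}$$
By duality, restriction is also fully faithful when $-1<c\le0$.

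(a) Take $0<c<1$. Then $\langle\mu,\alpha^\vee\rangle\le0<\langle\nu,\alpha^\vee\rangle$, and $\mathsf Rk_\mu\cong k_\mu$ modulo $\mathcal D_\Omega$. Apply (3.2).

(b) Exchanging $x$ and $sx$ if necessary, assume $a<0$, and take $0<c<1$. For each $\kappa$ in question, $\mathsf Rk_\kappa$ is isomorphic to $k_\kappa$ modulo $\mathcal D_\Omega$ and to $k_{s\kappa}$ modulo $\mathcal D_{s\Omega}$. Since $\mathcal E_\Omega=\mathcal E_{s\Omega}$, both sides are morphism spaces between $\mathsf Rk_\kappa$ and shifts of $\mathsf Rk_{\kappa'}$ in $\mathcal E/\mathcal E_\Omega$.

(c) Take $c=0$. In the quotient there is a triangle $k_\nu\to\mathsf Rk_\mu\to k_\mu\xrightarrow{\xi}k_\nu[1]$. Apply (3.2). ∎

Call $(x,\mu,\nu)$ a *crossing* if $\nu\in\Sigma(x,\mu)$, $\bar\nu\ne\bar\mu$, and $\Sigma(x,\mu)\subset\{\mu,\nu\}+\mathbb R\delta$. Write $[\mu]$ and $[\nu]$ for the two parts of $\Sigma$. A crossing is

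- *inert* if $H^*(\mu,\kappa)=0$ for all $\kappa\in[\nu]$;
- *active, with target $\nu'\in[\nu]$*, if composition with some $\xi\in H^1(\mu,\nu')$ gives isomorphisms $H^p(\nu',\kappa)\cong H^{p+1}(\mu,\kappa)$ for all $p$ and all $\kappa\in[\nu]$.

These cases exclude each other, because $H^0(\nu',\nu')\neq0$.

**Proposition 3.2.** *Every crossing is inert or active. An active crossing has a target $\mu+m\beta$, with $\beta$ a positive real root and $m\in\mathbb Z_{>0}$.*

*Proof.* Suppose the crossing is not inert, and choose $\nu$ in its class with $H^*(\mu,\nu)\ne0$. By (3.1), $\nu>\mu$. We induct on the height of $\nu-\mu$. Since $|\nu-\mu|^2>0$, some $i$ has $\langle\nu-\mu,\alpha_i^\vee\rangle>0$, that is, $a<b$.

If $a\in\mathbb Z$, the reflection $\kappa\mapsto x+s_i(\kappa-x)$ preserves $\Sigma$. As $a$ and $b$ are not both zero, it exchanges $[\mu]$ and $[\nu]$. So $a=-b<0$ and $\mu-a\alpha_i\in[\nu]$, and Lemma 3.1(c) applies.

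If $a\notin\mathbb Z$, Lemma 3.1(a) forces $ab>0$. Then Lemma 3.1(b) reduces the claim to the crossing $(s_ix,s_i\mu,s_i\nu)$, which has smaller height. The root $\beta$ is positive by (3.1). ∎

At level zero we need to know which crossings are active. For $\gamma\in\Phi^+$, the positive real roots with finite part in $\mathbb R\gamma$ span a plane cone. By [Kac, Prop. 6.3], the roots on its two edges are $\gamma$ and $r_\gamma\delta-\gamma$. The exception is long $\gamma$ in type $A_{2n}^{(2)}$, where they are $\gamma$ and $\frac12(\delta-\gamma)$. Call these roots *minimal*. Every simple root is minimal.

Given a crossing, say that a real root $\zeta$ *separates* if $(\mu-x,\zeta)(\nu-x,\zeta)<0$.

**Proposition 3.3.** *Let $x,\mu,\nu$ have level zero. The crossing is active if and only if*

*(i) $\bar\nu-\bar\mu=m\bar\beta$ for a minimal root $\beta$ and some $m\in\mathbb Z_{>0}$, and*

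*(ii) no positive real root $\zeta\ne\beta$ with $s_\beta\zeta<0$ separates.*

*In that case $\mu+m\beta$ is a target.*

*Proof.* By Proposition 3.2 we may assume $\bar\nu-\bar\mu=m\bar\beta$ with $\beta$ minimal and $m>0$ real. Then $s_\beta$ exchanges $\mu-x$ and $\nu-x$ modulo $\delta$. Induct on the height of $\beta$. Choose $i$ with $\langle\beta,\alpha_i^\vee\rangle>0$, so that $a<b$.

If $\beta=\alpha_i$, then (ii) is vacuous and $b=-a=m$. Apply Lemma 3.1(c) if $m\in\mathbb Z$, and Lemma 3.1(a) otherwise.

Let $\beta\ne\alpha_i$. Then $s_\beta\alpha_i<0$. By minimality $\bar\alpha_i$ is not parallel to $\bar\beta$, so the previous proof shows $a\notin\mathbb Z$. If $\alpha_i$ separates, then (ii) fails, and the crossing is inert by Lemma 3.1(a).

Otherwise Lemma 3.1(b) lets us pass to $(s_ix,s_i\mu,s_i\nu)$. The reflection $s_i$ maps the cone of $\beta$ onto that of $s_i\beta$, so $s_i\beta$ is minimal and (i) is preserved. If $\zeta$ separates, so does $s_\beta\zeta$. Neither is then $\pm\alpha_i$, so $s_i$ preserves the signs of both. Thus (ii) holds for one crossing exactly when it holds for the other. ∎

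**Corollary 3.4.** *In Proposition 3.3, suppose $\overline{x-\mu}$ is regular. Both $(x,\mu,\nu)$ and $(x,\nu,\mu)$ are active if and only if $\bar\nu=\bar\mu+m\gamma$, where $m\in\mathbb Z_{>0}$ and $\gamma\in\Phi$ is simple for the chamber of $\overline{x-\mu}$. If $\nu'$ is the target of the first, then $(x,\nu',\mu)$ has target $\mu+mr_\gamma\delta$.*

*Proof.* By the list of minimal roots, (i) holds in both directions exactly when $\bar\nu-\bar\mu=m\gamma$ with $\gamma\in\Phi$ and $m\in\mathbb Z_{>0}$. The two displacements then add up to $mr_\gamma\delta$, and $\langle x-\mu,\gamma^\vee\rangle=m$.

The root $\gamma$ is simple for the chamber exactly when no root in $\Phi\setminus\{\pm\gamma\}$ separates. In that case (ii) holds in both directions.

Conversely, suppose $\zeta\in\Phi\setminus\{\pm\gamma\}$ separates. Then $(\zeta,\gamma)\ne0$. Let $\Psi$ be the set of real roots with finite part $\pm\zeta$ or $\pm s_\gamma\zeta$. All of them separate. Let $\beta,\beta'$ be the two minimal roots. The translation $s_\beta s_{\beta'}$ adds a nonzero multiple of $\delta$ to $\zeta$, so some power of it changes the sign of $\zeta$. Hence $s_\beta$ or $s_{\beta'}$ changes the sign of an element of $\Psi$, and (ii) fails in one direction. ∎

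## 4. Proper standard modules

Let $D(x,\mu)$ denote a finite-dimensional $\tilde B$-module with these two properties:

- it maps onto $k_\mu$, and the kernel has weights in $\Omega(x,\mu)$;
- $\operatorname{Ext}^*(D(x,\mu),k_\kappa)=0$ for all $\kappa\in\Omega(x,\mu)$.

If it exists, it is left orthogonal to $\mathcal D_\Omega$, so
$$\operatorname{Ext}^p(D(x,\mu),M)=\operatorname{Hom}_{\mathcal D/\mathcal D_\Omega}(k_\mu,M[p]). \tag{4.1}$$
In particular it is unique up to isomorphism. It is generated by its $\mu$-weight space, so its weights are $\ge\mu$. The definition is therefore unchanged if $\Omega(x,\mu)$ is replaced by
$$\Omega^+(x,\mu)=\{\kappa\in\Omega(x,\mu):\kappa>\mu\}.$$
If this set is empty, then $D(x,\mu)=k_\mu$.

**Lemma 4.1 (wall crossing).** *Let $(x_0,\mu,\nu)$ be a crossing, and suppose*
$$\Omega^+(x,\mu)=\Omega^+(x_0,\mu)\cup\{\kappa\in[\nu]:\kappa>\mu\}.$$
*If $D(x_0,\mu)$ and $D(x_0,\kappa)$ exist for $\kappa\in[\nu]$, then $D(x,\mu)$ exists. It equals $D(x_0,\mu)$ if the crossing is inert. If the crossing is active with target $\nu'$, there is an exact sequence*
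$$0\to D(x_0,\nu')\to D(x,\mu)\to D(x_0,\mu)\to0. \tag{4.2}$$

*Proof.* The inert case follows from (4.1). In the active case, (4.1) makes $\xi$ a class in $\operatorname{Ext}^1(D(x_0,\mu),D(x_0,\nu'))$. The resulting extension has the required weights and has no Ext to $k_\kappa$ for $\kappa\in\Omega(x_0,\mu)$. For $\kappa\in[\nu]$, the connecting maps for $\operatorname{Ext}^*(-,k_\kappa)$ are composition with $\xi$, so they are isomorphisms. ∎

**Proposition 4.2.** *The module $D(x,\mu)$ exists for all $x\in E$ and $\mu\in X$, and its character is independent of $k$. For $x\in C$:*

*(a) it depends only on $C$ and $\mu$, and its $T$-weights are $\preceq\mu$;*

*(b) $\sum_jq^j\chi(D(x,\mu),k_{\mu+j\delta})=h_\mu$;*

*(c) $\dim\operatorname{Ext}^1(D(x,\mu),k_{\mu+j\delta})$ is at most the multiplicity of $j$ in $\mathbf d(\mu)$.*

*Proof.* The set $\Omega(x,\mu)$ is the preimage of a finite subset of $X$, and we induct on the size of that subset. The bisectors between $\mu$ and the other points of $X$ are distinct hyperplanes. They form a locally finite arrangement avoiding $\mu$.

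Moving $x$ slightly towards $\mu$ does not change $\Omega$ and takes $x$ off the bisectors. After a further perturbation, the segment from $x$ to $\mu$ meets one bisector at a time. If it meets none, $\Omega$ is empty. Otherwise apply Lemma 4.1 at the first intersection. This proves existence. The character is independent of $k$ by Proposition 3.3.

(a) An active crossing has $\langle x_0-\mu,\beta^\vee\rangle=m\in\mathbb Z$, so it lies on a wall. Hence $D(x,\mu)=D(C,\mu)$ is constant on $C$.

Choose a shortest gallery $C=C_0,\dots,C_l$ with $\mu\in\overline{C_l}$. Let $\tau_a$ be the reflection exchanging $C_{a-1}$ and $C_a$. We claim that every $T$-weight of $D(C,\mu)$ has the form $\tau_{a_1}\cdots\tau_{a_s}\mu$ with $a_1<\dots<a_s$.

If $l=0$, take $x$ close to $\mu$, so that $D=k_\mu$. If $l>0$, the first wall strictly separates $\mu$ from $C_0$. By Lemma 4.1, each weight of $D(C_0,\mu)$ is a weight of $D(C_1,\mu)$ or of $D(C_0,\tau_1\mu)$. Induction for the galleries $C_1,\dots,C_l$ and $\tau_1C_1,\dots,\tau_1C_l$ proves the claim.

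Write $C_l=wC$. The element $\tau_{a_1}\cdots\tau_{a_s}w$ is obtained by omitting letters from a reduced word for $w$. It is therefore below $w$ in the Bruhat order based at $C$. So it is reached from $w$ by successive reflections, each in a wall separating the current alcove from $C$. Each of these either fixes the current image of $\mu$ or lowers it for $\preceq$. This proves (a).

(b), (c) Take $x\in C$ generic and move from $\mu$ to $x$. At the start $D=k_\mu$, the Euler series is $1$ by (2.2), and $\operatorname{Ext}^1$ vanishes by (G2). Inert crossings change nothing. At an active crossing, (4.2) gives for $\kappa\in[\mu]$ a long exact sequence
$$\cdots\to H^p(\mu,\kappa)\to\operatorname{Ext}^p(D_{\rm new},k_\kappa)\to H^p(\nu',\kappa)\to\cdots,$$
where $H^p(\mu,\kappa)=\operatorname{Ext}^p(D_{\rm old},k_\kappa)$.

If the reverse crossing is inert, the third term vanishes. If it is active, the third term is $H^{p-1}(\mu+d\delta,\kappa)$, with $d=mr_\gamma$ as in Corollary 3.4. The Euler series is then multiplied by $1-q^d$. Also $\operatorname{Ext}^1$ gains at most one dimension, in degree $d$. By Corollary 3.4, the numbers $d$ met along the segment are exactly $\mathbf d(\mu)$. ∎

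## 5. The Iwahori group over a field

Choose $x\in C$ such that the distances $|\lambda-x|$, $\lambda\in X$, are distinct. Put
$$D_\lambda=D(x,\lambda),\qquad N_\lambda=D(-x,-\lambda)^*,$$
and extend this notation to $\lambda\in\hat X$ by shifting degrees. The module $N_\lambda$ contains $k_\lambda$, has $T$-weights $\preceq\bar\lambda$, and is right orthogonal to $\mathcal D_{\Omega(x,\lambda)}$. Comparing distances gives
$$\operatorname{Ext}^*(D_\lambda,N_\mu)=\begin{cases}0&\bar\lambda\ne\bar\mu,\\ \operatorname{Ext}^*(D_\lambda,k_\mu)&\bar\lambda=\bar\mu.\end{cases}\tag{5.1}$$

For an ideal $\Gamma'$, the $N_\kappa$ with $\bar\kappa\in\Gamma'$ generate the triangulated category of complexes with weights in $\Gamma'$. So do the $D_\kappa$. Hence
$$\operatorname{Ext}^*(D_\lambda,M)=0=\operatorname{Ext}^*(M,N_\lambda) \tag{5.2}$$
whenever $M$ is finite-dimensional with weights in an ideal not containing $\bar\lambda$.

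**A Cauchy identity.** Consider the following matrices indexed by $\hat X$:
$$\mathbf D_{\lambda\mu}=\dim(D_\lambda)_\mu,\qquad \mathbf G_{\mu\nu}=\chi(k_\mu,k_\nu),\qquad \mathbf N_{\nu\lambda}=\dim(N_\lambda)_\nu .$$
They are unitriangular elements of the incidence algebra of the locally finite poset $(\hat X,\le)$. By (5.1) and Proposition 4.2(b), the matrix $\mathbf h=\mathbf{DGN}$ is block diagonal, with the block of $\lambda\in X$ given by $h_\lambda$. Thus $\mathbf G^{-1}=\mathbf N\mathbf h^{-1}\mathbf D$. By (2.1), this says that for $\mu,\nu\in X$,
$$\sum_jq^j\dim\mathcal U_{\nu-\mu+j\delta}=\sum_{\lambda\in X}\dim_q(1_\nu D_\lambda)\;h_\lambda^{-1}\;\dim_q(N_\lambda^*1_\mu). \tag{5.3}$$
Here $N_\lambda^*$ is viewed as a right module.

**Proof of Theorem A(1), (2) for $B$ over $k$.** The algebra $S=S_\Gamma$ is the quotient of $\bigoplus_{\mu\in X}\mathcal U1_\mu$ by the ideal generated by the $1_\mu$ with $\mu\notin\Gamma$. It is nonnegatively graded with finite-dimensional pieces. Put $e=1_\lambda$ and $A=eSe$. Then $A$ is connected graded, and $SeS$ is the kernel of $S_\Gamma\to S_{\Gamma\setminus\lambda}$.

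*Step 1: $Se\otimes_Ak\cong D_\lambda$ and $k\otimes_AeS\cong N_\lambda^*$.* The natural map $Se\otimes_Ak\to D_\lambda$ is onto, and its kernel $K$ is killed by $e$. If $K\ne0$, it has a nonzero finite-dimensional graded quotient $K'$. By (5.2), the resulting extension of $D_\lambda$ by $K'$ splits. Then $K'$ is a quotient of $Se$ killed by $e$, which is impossible. The argument for right modules is the same.

*Step 2: $A$ is commutative.* By Step 1 and the graded Nakayama lemma, $Se$ has the same $T$-weights as $D_\lambda$. Each such weight $\kappa\ne\lambda$ is closer to $x$ than $\lambda$ is, so $(\kappa-\lambda,x-\lambda)>0$. Apply (G3) with $y=x-\lambda$. We get $\mathcal U_<e=ke$, and then $A=\mathcal U_{\rm im}e$.

*Step 3: generators of $A$.* Let $S_+$ and $A_+=eS_+e$ be the augmentation ideals. For $j>0$, apply $\operatorname{Hom}_S(-,k_{\lambda+j\delta})$ to $0\to SA_+\to Se\to D_\lambda\to0$. This identifies $\operatorname{Ext}^1(D_\lambda,k_{\lambda+j\delta})$ with the dual of
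$$\big(e(SA_+/S_+A_+)\big)_j=(A_+/A_+^2)_j .$$
By Proposition 4.2(c), $A$ is a quotient of the polynomial ring $\tilde A$ with generators of degrees $\mathbf d(\lambda)$.

*Step 4: counting.* Lifting homogeneous weight bases in Step 1 gives surjections
$$D_\lambda\otimes\tilde A\otimes N_\lambda^*\to D_\lambda\otimes A\otimes N_\lambda^*\to Se\otimes_AeS\to SeS. \tag{5.4}$$
So $\dim_q(1_\nu SeS1_\mu)$ is coefficientwise at most the $\lambda$-term of (5.3).

Enumerate $X$ so that all initial segments are ideals and $\Gamma\setminus\lambda$ and $\Gamma$ are among them. Sum the inequalities over the successive initial segments. The left sides add up to the left side of (5.3), since the $F_\Gamma$ exhaust $k[B]$. Therefore every inequality is an equality, and all the maps in (5.4) are bijective.

This proves the Peter–Weyl isomorphism, the equality $A=\tilde A$, and the freeness of $Se$ and $eS$. The surjections from $Se$, $eS$ and $A$ onto the corresponding objects for the ideal $\{\kappa:\kappa\preceq\lambda\}$ preserve graded dimension. So these objects do not depend on $\Gamma$. ∎

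In particular, under right translation,
$$F_\Gamma/F_{\Gamma\setminus\lambda}\cong D_\lambda^*\otimes\nabla_\lambda, \tag{5.5}$$
where $D_\lambda^*$ is a graded multiplicity space. The module $\nabla_\lambda$ has an exhaustive increasing filtration by shifts of $N_\lambda$, indexed by a homogeneous basis of $A_\lambda$.

## 6. End of the proof of Theorem A

Now let $C$ be adapted to $J$, put $P=P_J$, and let $w$ be the longest element of $W_J$. Superscripts $B$ and $P$ indicate the group. Adding a multiple of $\delta$ to $x$ changes nothing at level zero, so we may use points such as $wx$.

**Lemma 6.1.** *If $\lambda\notin X_J$, then $\mathsf RN_\lambda=0$. If $\lambda\in X_J$, then $N_\lambda^P=\mathsf RN_\lambda$ is a module, isomorphic over $B$ to $D(-wx,-w\lambda)^*$. Its weights are $\preceq\lambda$, and the evaluation map $N^P_\lambda\to N_\lambda$ is bijective on $T$-weight $\lambda$.*

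*Proof.* We first show the following.

> (∗) Every weight $\kappa'$ of $\mathsf Rk_\mu$ satisfies $|\kappa'-x|<|\mu-x|$, except for $\kappa'=\mu$ when $\bar\mu\in X_J$.

The weight $\mu'$ of (R4) is reached from $\mu$ by steps $\nu\mapsto s_j\cdot\nu$ with $\langle\nu,\alpha_j^\vee\rangle>1$. Each step strictly decreases the distance to $x$, because $\langle x,\alpha_j^\vee\rangle<1$.

Let $\kappa$ be the lowest weight of a composition factor. Then $(\kappa-x,\alpha_j)<0$ for $j\in J$, so $(\kappa-x,\mu'-\kappa)\ge0$. Hence $|\kappa-x|\le|\mu'-x|$, with equality only if $\kappa=\mu'$. Any other weight $\kappa'$ of that factor has $|\kappa'|\le|\kappa|$ and $(\kappa'-\kappa,x)>0$, so it is strictly closer to $x$ than $\kappa$. This proves (∗).

Put $\Omega=\Omega(x,\lambda)$. A $P$-module has weights in $\Omega$ if and only if it has weights in $w\Omega$. The point $-wx$ also lies in an adapted alcove. So (∗) shows that $\mathsf LM$ has weights in $\Omega$ for every $M\in\mathcal D_{w\Omega}$. By (R1),
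$$\operatorname{Hom}_{\mathcal D}(M,\mathsf RN_\lambda)=\operatorname{Hom}_{\mathcal D}(\mathsf LM,N_\lambda)=0 .$$
Thus $\mathsf RN_\lambda$ is right orthogonal to $\mathcal D_{w\Omega}$.

By (∗), the cone of $\mathsf Rk_\lambda\to\mathsf RN_\lambda$ has weights in $\Omega$, hence in $w\Omega$. If $\lambda\notin X_J$, the same is true of $\mathsf Rk_\lambda$, so $\mathsf RN_\lambda=0$.

If $\lambda\in X_J$, then (R2) and (∗) give $\mathsf RN_\lambda\cong k_{w\lambda}$ modulo $\mathcal D_{w\Omega}$. Right orthogonal objects that are isomorphic in the quotient are isomorphic. Hence $\mathsf RN_\lambda\cong D(-wx,-w\lambda)^*$. Its weights are below $w\lambda$ for the order of $wC$. They form a $w$-stable set, so they are $\preceq\lambda$. The last assertion holds for $\mathsf Rk_\lambda\to k_\lambda$, and hence for $N_\lambda$. ∎

**Parts 1 and 2 over a field.** Derived induction commutes with direct limits. By Lemma 6.1 and (5.5), each $F^B_\Gamma$ is acyclic for induction, and $\operatorname{ind}F^B_\Gamma$ has weights in $\Gamma$. So $\operatorname{ind}F^B_\Gamma\subset F^P_\Gamma$ inside $\operatorname{ind}k[B]=k[P]$. Conversely, restriction of functions maps $F^P_\Gamma$ into $F^B_\Gamma$, and Frobenius reciprocity gives the opposite inclusion.

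Induction also respects the decomposition under left translation by $T$. Therefore
$$F^P_\Gamma=\operatorname{ind}F^B_\Gamma,\qquad \nabla^P_\lambda=\operatorname{ind}\nabla^B_\lambda,\qquad F^P_\Gamma/F^P_{\Gamma\setminus\lambda}\cong D_\lambda^*\otimes\nabla^P_\lambda. \tag{6.1}$$
The last module vanishes if $\lambda\notin X_J$.

Let $\lambda\in X_J$. By Lemma 6.1, the coalgebra map $F^P_\Gamma\to F^B_\Gamma$ is bijective on weight $\lambda$. Dually, the algebra map $S^B\to S^P$ identifies $S^Be$ with $S^Pe$, and $A$ with $eS^Pe$. So $S^Pe$ is free over $A$ with fibre $D_\lambda$. By (6.1), the surjection $S^Pe\otimes_AeS^P\to S^PeS^P$ preserves graded dimension, so it is bijective.

Since induction is left exact, the part of $\nabla^P_\lambda$ killed by $A_+$ is $N^P_\lambda$. Thus $k\otimes_AeS^P=(N_\lambda^P)^*$. The filtration of $\nabla^P_\lambda$ by shifts of $N^P_\lambda$ gives
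$$\dim_q eS^P=\dim_qA\cdot\dim_q(N_\lambda^P)^* .$$
Hence $eS^P$ is free over $A$. Independence of $\Gamma$ follows as in §5.

**Part 4.** Let $M$ be a finite-dimensional graded $P$-module with weights in $\Gamma$. For $\mu\notin\Gamma$, (5.2) gives
$$\operatorname{Ext}^*_P(M,\nabla^P_\mu)=\operatorname{Ext}^*_B(M,\nabla^B_\mu)=0 .$$
So $\operatorname{Ext}^*(M,k[P]/F_\Gamma)=0$. As $k[P]$ is injective, $\operatorname{Ext}^{>0}(M,F_\Gamma)=0$.

Every module with weights in $\Gamma$ has a resolution by direct sums of shifts of $F_\Gamma$, and these are injective in the subcategory. Such a resolution computes Ext in both categories.

For $\lambda\ne\mu$, the vanishing of $\operatorname{Ext}^*(\bar\Delta_\lambda,\nabla_\mu)$ follows from (5.1) and adjunction. For $\lambda=\mu$, use that $\nabla_\lambda$ is a summand of $F_\Gamma$ and that the graded Hom from $M$ to $\nabla_\lambda$ is $(eM)^*$.

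The injective hull of $L$ is a summand of a shift of $k[P]$. Its layers are thus summands of finite sums of shifts of $\nabla_\lambda$. The degree zero endomorphisms of $\nabla_\lambda$ are scalars, so by Krull–Schmidt the layers are again such sums. Applying $\operatorname{Hom}(\bar\Delta_\lambda,-)$ gives the multiplicities.

**The case $R=\mathbb Z$, and part 3.** By Proposition 4.2 and Lemma 6.1, all the graded dimensions above are independent of $k$.

The subcoalgebra $F_{\Gamma,\mathbb Z}=\mathbb Z[P]\cap F_{\Gamma,\mathbb Q}$ is saturated in the free abelian group $\mathbb Z[P]$. Its graded pieces are therefore free of finite rank, and $F_{\Gamma,\mathbb Z}\otimes k$ embeds in $F_{\Gamma,k}$. By dimension, this embedding is onto. Hence $S_\Gamma$, $\Delta_\lambda$, $\Delta'_\lambda$, $A=A_\lambda$ and $K=\ker(S_\Gamma\to S_{\Gamma\setminus\lambda})$ commute with base change. The ring $A\subset A\otimes\mathbb Q$ is commutative.

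The graded pieces of $A_+/A_+^2$, $\Delta_\lambda/\Delta_\lambda A_+$ and $\Delta'_\lambda/A_+\Delta'_\lambda$ are finitely generated and have the same dimension over every field. So they are free. Lifting their bases gives a map from a polynomial ring to $A$, and maps from free $A$-modules to $\Delta_\lambda$ and $\Delta'_\lambda$. These maps, and then the multiplication $\Delta_\lambda\otimes_A\Delta'_\lambda\to K$, are degreewise maps of free abelian groups of finite rank. They are bijective over every field, so they are bijective. ∎

## 7. Proof of Theorem B

Suppose $p\nmid|\pi_1(G)|$. The simply connected cover of $G$ is étale, so it induces isomorphisms on the pro-unipotent radicals of parahorics. Each parahoric for $G$ is thus the quotient of $P_J$ by a central diagonalizable group. Taking invariants under this group in Theorem A gives the first assertion.

Suppose $p$ divides $|\pi_1(G)|$. There is a central isogeny $G'\to G$ with kernel $\mu_p$. Put $H=(G'\times\mathbb G_m)/\mu_p$. The character $(g,z)\mapsto z^p$ of $H$ has smooth kernel $G'$, so its differential is nonzero. The differential vanishes on $\operatorname{Lie}\mathbb G_m$. It therefore descends to a nonzero $G$-invariant linear form on $\operatorname{Lie}G$.

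Reduction modulo $t^2$ now gives a homomorphism
$$G[[t]]\to G\ltimes\operatorname{Lie}G\to\mathbb G_a$$
which is nonzero on the Iwahori group. So the connected graded algebra $A=S_{\{0\}}$ is not $k$. The Euler series of $\operatorname{Ext}_A^*(k,k)$ is then $1/\dim_qA\ne1$. In the whole category the Euler series is $1$ by (2.2), which uses only (G1) and holds for every isogeny type. The Ext groups therefore differ. ∎

## 8. Proof of Theorem C

**Proposition 8.1.** *If $\mu-x$ has level $\ge0$, then $D(x,\mu)$ exists. If moreover $\eta\in\mathfrak h^*$ is dominant, then $D(x,\mu)$ has a finite filtration by modules $D(x-\eta,\kappa)$.*

*Proof.* At level zero, existence follows from Proposition 4.2 by translation. At positive level $\Omega^+(x,\mu)$ is finite, since the form is positive definite on $E$ and the differences $\kappa-\mu$ have nonnegative degree.

For dominant $\varepsilon$ we have $\Omega^+(x-\varepsilon,\mu)\subset\Omega^+(x,\mu)$. Any given finite subset survives when $\varepsilon$ is small. So, at any level $\ge0$,
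$$D(x-\varepsilon,\mu)=D(x,\mu)\quad\text{for small dominant }\varepsilon. \tag{8.1}$$
At positive level the two defining conditions coincide. At level zero, use the finite set of weights of $D(x,\mu)$.

Take small, generic, strictly dominant $\varepsilon,\varepsilon'$, and put $x(t)=x-\varepsilon-t(\eta+\varepsilon')$ for $t\ge0$. Then $\mu-x(t)$ has positive level. Consequently no two distinct points of a set $\Sigma(x(t),\kappa)$, $\kappa\in\mu+\hat X$, differ by a multiple of $\delta$.

There are countably many bisectors of pairs $\kappa,\kappa'\in\mu+\hat X$ with $\bar\kappa\neq\bar\kappa'$. For fixed $\kappa$ they are distinct hyperplanes. By genericity, every $\Sigma(x(t),\kappa)$ has at most two points.

For $\kappa'>\kappa$, the difference $|\kappa'-x(t)|^2-|\kappa-x(t)|^2$ increases strictly to $+\infty$. So $\Omega^+(x(t),\kappa)$ loses one element $\nu$ at a time, at a crossing $(x_0,\kappa,\nu)$, until it is empty. At such a crossing $\Omega^+(x_0,\nu)\subset\Omega^+(x_0,\kappa)$.

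Lemma 4.1 and induction on the size of $\Omega^+$ now show that every $D(x(t),\kappa)$ exists. The same induction shows that for $t\le1$ it has a finite filtration by modules $D(x(1),\kappa')$. By (8.1), $D(x,\mu)=D(x(0),\mu)$ exists.

The $\kappa'$ occurring in its filtration are among its finitely many weights. For $\varepsilon,\varepsilon'$ small enough, (8.1) gives $D(x(1),\kappa')=D(x-\eta,\kappa')$ for all of them. ∎

**Proposition 8.2.** *For $y\in\tilde X$ of positive level, $V(y)\cong D(\epsilon\rho,y)$ for all small real $\epsilon>0$.*

*Proof.* For small $\epsilon$, the set $\Omega^+(\epsilon\rho,y)$ equals $\Theta=\{z>y:|z|^2\le|y|^2\}$. The weights of $V(y)$ other than $y$ lie in $\Theta$ by [Kac, Prop. 11.4]. So (4.1) gives a surjection $D(\epsilon\rho,y)\to V(y)$. Its kernel $K$ has weights in $\Theta$.

Write $y=w\Lambda$ with $\Lambda$ dominant and $w=s_{i_1}\cdots s_{i_l}$ reduced. Let $\mathsf L_i,\mathsf R_i$ be the functors for $J=\{i\}$, followed by restriction. Then $\mathsf L_i$ is left adjoint to $\mathsf R_i$, and it acts on characters as the Demazure operator. By the Demazure character formula over $\mathbb C$ [Kum, §8.2], the complex
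$$M_w=\mathsf L_{i_1}\cdots\mathsf L_{i_l}k_\Lambda$$
has Euler character $\operatorname{ch}V(y)$.

We claim that if $|z|^2\le|\Lambda|^2$ and $\operatorname{Ext}^*(M_w,k_z)\ne0$, then $z=v\Lambda$ for some $v\ge w$ in the Bruhat order.

For $w=1$ we have $z=\Lambda+\beta$ with $\beta\ge0$, and $2(\Lambda,\beta)+|\beta|^2>0$ unless $\beta=0$.

For $w=s_iw'>w'$, adjunction gives $\operatorname{Ext}^*(M_{w'},\mathsf R_ik_z)\ne0$. Weights strictly between $z$ and $s_iz$ have smaller norm, so by induction they do not contribute. By (R3), $\langle z,\alpha_i^\vee\rangle\le0$ and $z\in\{v'\Lambda,s_iv'\Lambda\}$ for some $v'\ge w'$. Thus $z=v\Lambda$ with $v=\max(v',s_iv')$, and $v\ge w$ by the lifting property. This proves the claim.

Since $v\ge w$ implies $v\Lambda\le y$, we get $\chi(V(y),k_z)=0$ for $z\in\Theta$. Hence $\chi(K,k_z)=0$ for $z\in\Theta$. But a minimal weight $z$ of $K$ would give $\chi(K,k_z)=\dim K_z\ne0$. So $K=0$. ∎

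**Part 1.** Apply Proposition 8.1 with $x=\epsilon\rho$ and $\eta=\Lambda'$. It filters $V(y)\otimes k_{\Lambda'}$ by modules $D(\epsilon\rho,\kappa+\Lambda')$, where $\kappa$ is a weight of $V(y)$. For small $\epsilon$ these are Demazure modules.

**Part 2.** Take $x$ in the fundamental alcove and close to $0$. For small $\epsilon$, the weight $\eta=x+\ell\Lambda_0-\epsilon\rho$ is dominant. Then $D(x,\lambda)\otimes k_{\ell\Lambda_0}$ is filtered by modules $D(\epsilon\rho,\kappa+\ell\Lambda_0)$, where $\kappa$ is a weight of $D(x,\lambda)$. Again these are Demazure modules for small $\epsilon$.

**Part 3.** The category is the module category of the finite-dimensional algebra $\bigoplus_{y,z\in Z}\mathcal U_{z-y}$. On modules with weights $\ge y_1$, the truncation $M\mapsto M_Z$ is exact. The projective cover of $k_y$ is the truncation of the free $\mathcal U$-module generated in weight $y$.

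The module $V(y)_Z$ is cyclic, contains the weight $y$ once, and its other weights are $\lhd y$. For $z\in Z$, the group $\operatorname{Ext}^1(V(y)_Z,k_z)$ embeds in $\operatorname{Ext}^1(V(y),k_z)$. The latter vanishes for $|z|^2\le|y|^2$ by Proposition 8.2. So $V(y)_Z$ is the standard object, and its endomorphism ring is $k$.

Write $y=\mu+j\delta+\ell\Lambda_0$ with $\mu\in X$. After twisting by $j\delta+\ell\Lambda_0$, the modules $\mathcal U1_\mu$ and $S_\Gamma1_\mu$ have the same truncation when $\Gamma$ is large. By Theorem A, $S_\Gamma1_\mu$ has a finite filtration by shifts of modules $\Delta_\lambda$. Each $\Delta_\lambda$ has a separated decreasing filtration by shifts of $\bar\Delta_\lambda$, and only finitely many layers survive truncation.

By part 2, every projective therefore has a finite filtration by standard objects. Together with the statement on endomorphism rings, this is the definition of a quasi-hereditary algebra [DR]. The dual of its heredity chain is the asserted filtration. ∎
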